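\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\bd}{\partial\Omega}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Equations admitting similarity transformations]{A short proof of existence and uniqueness for elliptic equations admitting similarity transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhakta and Marcus proved that, in the subcritical case, the equation $-\Delta u+\rho^{-2-\alpha}h(\rho^\alpha u)=0$, $\rho=\dist(\cdot,\bd)$, has exactly one solution for every positive, possibly unbounded, boundary measure. They also obtained two-sided estimates for the singular solutions. We give a short proof based on the classical bounds for the Green and Poisson kernels of the Laplacian. It requires no boundary Harnack principle, no nonlinear barriers and no results from the nonlinear trace theory. Their barrier condition and their assumption of strict convexity turn out to be unnecessary.

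\medskip
\noindent keywords: \textit{boundary trace, measure data, very singular solution, subharmonic function.}
\end{abstract}
\maketitle

\section{\bf Introduction}

The subject of this note is the boundary value problem for the equation
\begin{equation}\label{eq}
-\Delta u+H(\rho,u)=0\quad\text{in }\Omega.
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded $C^2$ domain, $\alpha>0$ and
\[
H(\rho,s)=\rho^{-2-\alpha}h(\rho^\alpha s),\qquad \rho(x)=\dist(x,\bd).
\]
Throughout, $h\in C^1(\R)$ is odd, and is positive and convex on $(0,\infty)$. Three further conditions appear in the statements:
\begin{gather}
\int_1^\infty\Big(\int_0^s h\Big)^{-1/2}ds<\infty,\label{KO}\\
H(\rho,kP(\cdot,y))\in L^1(\Omega;\rho)\qquad\forall y\in\bd,\ \forall k>0,\label{sub}\\
\limsup_{s\downarrow0}s^{-1-\ep}h(s)<\infty\quad\text{for some }\ep>0.\label{zero}
\end{gather}
The first is the Keller--Osserman condition. The second, in which $P$ is the Poisson kernel of $\Omega$, is the subcriticality condition. It implies that
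\[
\gamma:=\alpha-N+1>0,
\]
and under \eqref{zero} it is equivalent to this inequality (see Section 4).

For $-\Delta u+u^q=0$, finite measure data were studied by Gmira and V\'eron \cite{GV}. Unbounded data in the subcritical range were treated by Le Gall \cite{LG} for $q=N=2$ and by Marcus and V\'eron \cite{MV98} in general. The absorption $\rho^bu^q$ is considered in \cite{MV03}; see also the book \cite{MV}. The results for \eqref{eq} are due to Bhakta and Marcus \cite{BM}. Our purpose is to prove them more simply.

\medskip
\noindent\textit{Notation.} $\GG$ and $\PP$ are the Green and Poisson operators of $-\Delta$ in $\Omega$. The positive constants $c,C$ depend only on $N,\alpha,h$ and on the $C^2$ characteristic and the diameter of $\Omega$. For a non-empty closed set $F\subset\bd$ put
\[
d_F=\dist(\cdot,F),\qquad \Phi_F=\rho\,d_F^{-\alpha-1},\qquad \Phi_y=\Phi_{\{y\}}.
\]
If $\nu$ is a finite signed measure on $\bd$, a \emph{weak solution with data $\nu$} is a function $u\in L^1(\Omega)$ such that $H(\rho,u)\in L^1(\Omega;\rho)$ and
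\begin{equation}\label{weak}
u+\GG[H(\rho,u)]=\PP[\nu].
\end{equation}
As in \cite{BM}, a positive regular Borel measure $\nu\in\mathcal B_{reg}(\bd)$ is described by a pair $(S,\mu)$. The closed set $S\subset\bd$ is its blow up set and $\mu$ is a positive Radon measure on $\bd\setminus S$.

\begin{definition}
A function $u\in C(\Omega)$ has \emph{trace $\mu$} on a relatively open set $E\subset\bd$ if
\[
\int_{\partial\Omega_n}u\phi\,dS\to\int_E\phi\,d\mu\qquad\forall\phi\in C_c(\Omega\cup E)
\]
along every uniform $C^2$ exhaustion $\{\Omega_n\}$ of $\Omega$ \cite[Definition 1.3.1]{MV}. A non-negative function $u$ has \emph{generalized trace} $(S,\mu)$ if it has trace $\mu$ on $\bd\setminus S$ and, along every such exhaustion, $\int_{\partial\Omega_n\cap O}u\,dS\to\infty$ for each open set $O$ that meets $S$.
\end{definition}

\begin{definition}
For a positive solution $u$ of \eqref{eq}, let $\mathcal S(u)$ be the set of $y\in\bd$ such that $\int_{\Omega\cap B_r(y)}H(\rho,u)\rho\,dx=\infty$ for all $r>0$. If $y\in\mathcal S(u)$ and $u$ vanishes on $\bd\setminus\{y\}$, then $u$ has a \emph{strong isolated singularity} at $y$.
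\end{definition}

Vanishing may be understood either continuously or in the sense of traces. By Lemma \ref{l:KO} and Proposition \ref{p:upper} the two meanings agree.

We now state the results. The main one is Theorem \ref{t:main}.

\begin{theorem}\label{t:finite}
Assume \eqref{sub}. For every finite signed measure $\nu$ on $\bd$ there is exactly one weak solution $u_\nu$, and $\nu\mapsto u_\nu$ is nondecreasing. If $\nu_n\rightharpoonup\nu$ weakly, then $u_{\nu_n}\to u_\nu$ in $L^1(\Omega)$ and $H(\rho,u_{\nu_n})\to H(\rho,u_\nu)$ in $L^1(\Omega;\rho)$.
\end{theorem}

\begin{theorem}\label{t:rem}
Assume \eqref{KO} and $\alpha\le N-1$, and let $y\in\bd$. A non-negative solution of \eqref{eq} that vanishes on $\bd\setminus\{y\}$ is identically zero.
\end{theorem}

\begin{theorem}\label{t:vss}
Assume \eqref{KO}--\eqref{zero} and let $y\in\bd$.

{\rm(i)} The function $U_y=\lim_{k\to\infty}u_{k\delta_y}$ is the only solution with a strong isolated singularity at $y$. It lies below every positive solution $u$ with $y\in\mathcal S(u)$, and
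\begin{equation}\label{esty}
c\,\Phi_y\le U_y\le C\,\Phi_y\quad\text{in }\Omega.
\end{equation}

{\rm(ii)} Let $\mathbf R_y$ be a rotation taking $e_1$ to the inner unit normal at $y$. Then
\[
\lim_{r\to0}r^\alpha U_y(y+r\mathbf R_y\sigma)=\omega(\sigma)
\]
locally uniformly on $S^{N-1}_+=\{|\sigma|=1,\ \sigma_1>0\}$. Here $\omega$ is the only positive solution in $C^2(S^{N-1}_+)\cap C(\overline{S^{N-1}_+})$ of
\begin{equation}\label{sphere}
\begin{aligned}
\Delta_{S^{N-1}}\omega+\alpha(\alpha+2-N)\omega-H(\sigma_1,\omega)&=0&&\text{in }S^{N-1}_+,\\
\omega&=0&&\text{on }\partial S^{N-1}_+.
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{t:main}
Assume \eqref{KO}--\eqref{zero}. Every $\nu\in\mathcal B_{reg}(\bd)$ is the generalized trace of exactly one non-negative solution of \eqref{eq}, which is positive unless $\nu=0$. If $F\subset\bd$ is closed and non-empty, the solution $U_F$ with generalized trace $(F,0)$ satisfies
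\begin{equation}\label{estF}
c\,\rho\,d_F^{-\alpha-1}\le U_F\le C\,\rho\,d_F^{-\alpha-1}\quad\text{in }\Omega.
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.8, 1.10, 1.11, 1.13 and 1.14 of \cite{BM}. Several hypotheses made there are not needed: the global barrier condition, strict convexity, the $\Delta_2$ condition in Theorem \ref{t:rem}, and \eqref{zero} in Theorem \ref{t:finite}.

Two details of \cite[Theorem 1.13]{BM} have been corrected. The coefficient of $\omega$ in \eqref{sphere}, which comes from separation of variables, is printed there as $\alpha-(N-1)$. Also, the constants in \eqref{esty} must be allowed to depend on the diameter, because in a long tube the subharmonic function $U_y$ decays exponentially.
\end{remark}

In \cite{BM} the lower bound in \eqref{estF} is the end of a long chain. The half-space problem is solved first, and a stability theorem for varying domains then gives the bound in cones. It is carried to the boundary by Ancona's boundary Harnack principle and Green function comparison for singular Schr\"odinger operators \cite{An87,An97}. The upper bound rests on the barrier condition. General data are handled by quoting an existence and reduction theorem \cite[Theorem 3.3.1]{MV}. We know of no later simplification; the boundary Harnack principle is again used for the analogue of \eqref{estF} in \cite{BMM}.

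Here these steps are replaced by three short propositions.
\begin{itemize}
\item The upper bound holds for every subharmonic function that is $O(\rho^{-\alpha})$ and vanishes off $F$ (Proposition \ref{p:upper}).
\item The lower bound follows from one convolution integral, and holds with one constant for \emph{supersolutions} as well as solutions (Proposition \ref{p:lower}).
\item Applied to the supersolutions $v-\theta(u-v)_+$, the lower bound gives uniqueness for all data at once (Proposition \ref{p:comp}).
\end{itemize}

Several of the ideas have earlier sources. Self-improving growth bounds for subharmonic functions go back to Domar \cite{Do}; see Bello and Yakubovich \cite{BY} for statements close to Proposition \ref{p:upper}. Extracting a prescribed mass near a singular point, and using the supersolution $v-\theta(u-v)$ for ordered solutions, are devices of Marcus and V\'eron \cite{MV98}. Letting the mass depend on the point of evaluation is known for power nonlinearities; compare \cite{CV,NV} in the fractional setting. Our contribution is to combine these ideas so that the machinery above can be dropped. None of the results of these papers is assumed.

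Section 2 collects the linear tools and Section 3 contains the upper estimates. Theorems \ref{t:finite} and \ref{t:rem} are proved in Section 4. Section 5 gives the lower estimate and the comparison principle. Theorems \ref{t:vss} and \ref{t:main} are proved in Sections 6 and 7, which are independent of each other.

\section{\bf Definitions and preliminary results}

Put
\[
D_t=\{x\in\Omega:\rho(x)>t\},\qquad\Sigma_t=\partial D_t,\qquad\rho_t=\rho-t.
\]
We only consider $0\le t\le t_0$, where $t_0\le1$ is so small that the $D_t$ are $C^2$ domains with a common $C^2$ characteristic. Then $\rho_t=\dist(\cdot,\Sigma_t)$ in $D_t$, and $\{D_{t_n}\}$ is a uniform $C^2$ exhaustion whenever $t_n\downarrow0$. Let $G_t,P_t$ be the Green and Poisson kernels of $-\Delta$ in $D_t$, and $\GG_t,\PP_t$ the corresponding operators. We use three classical linear facts.

\medskip
\noindent(a) \textit{Kernel estimates} (see \cite{Wi,GW,Zh,CZ}). For $x,z\in D_t$ and $\xi\in\Sigma_t$,
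\begin{gather}
G_t(x,z)\le C\,\frac{\rho_t(x)\min\{\rho_t(z),|x-z|\}}{|x-z|^N},\qquad
|\nabla_zG_t(x,z)|\le \frac{C\rho_t(x)}{|x-z|^N},\label{G}\\
c\,\rho_t(x)|x-\xi|^{-N}\le P_t(x,\xi)\le C\rho_t(x)|x-\xi|^{-N}\le C\rho_t(x)^{1-N}.\label{P}
\end{gather}
The constants depend only on $N$, the diameter and the radius of interior and exterior tangent balls, so they are independent of $t$. By the explicit formulas for the kernels, \eqref{G} and \eqref{P} also hold when $\Omega$ is a half-space. Since $\Sigma_t\cap B_r$ has area at most $Cr^{N-1}$, \eqref{P} gives, for $y\in\bd$, $t>0$ and $K\ge1$,
\begin{equation}\label{slice}
\int_{\Sigma_t}P(\cdot,y)\,dS\le C,\qquad\int_{\Sigma_t\setminus B_{Kt}(y)}P(\cdot,y)\,dS\le C/K.
\end{equation}

\noindent(b) \textit{Representation and traces} (see \cite[Chapter 1]{MV}). Every non-negative harmonic function is $\PP[\tau]$ for a finite measure $\tau\ge0$, and $\PP[\tau]$ has trace $\tau$. For a Radon measure $\eta\ge0$ in $\Omega$, $\GG[\eta]\not\equiv\infty$ if and only if $\int\rho\,d\eta<\infty$. In that case $\GG[\eta]$ is called a \emph{potential}. A potential has trace zero, and a subharmonic function lying below a potential is non-positive.

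\medskip
\noindent(c) \textit{Kato's inequality.} If $f,\varphi\in L^1_{loc}$ and $\Delta f\ge\varphi$, then $\Delta f_+\ge\varphi\mathbf 1_{\{f>0\}}$.

\medskip
Differential inequalities are meant in the sense of distributions. If $u,v$ solve \eqref{eq}, then $|u|$ and $(u-v)_+$ are subharmonic by (c). In particular solutions are locally bounded, hence of class $C^2$. By interior estimates, a locally bounded sequence of solutions has a subsequence that converges locally uniformly to a solution.

The following lemma is a local form of the Riesz decomposition.

\begin{lemma}\label{l:local}
Let $w\ge0$ be continuous and subharmonic in $\Omega$. Let $B=B_r(a)$, $a\in\overline\Omega$, and suppose that
\[
m:=\limsup_{t\to0}\int_{\Sigma_t\cap B}w\,dS<\infty.
\]
Then $\int_{\Omega\cap B_{r/2}(a)}\rho\,\Delta w<\infty$, and there are a potential $p$ and a finite measure $\tau\ge0$ on $\bd$ such that
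\begin{equation}\label{local}
|w+p-\PP[\tau]|\le \frac{C\rho}{r^{N+1}}\int_{\Omega\cap B}w\,dz<\infty\quad\text{in }\Omega\cap B_{r/4}(a).
\end{equation}
If $m=0$ then $\tau=0$.
\end{lemma}

\begin{proof}
Integration in $t$ shows that $w\in L^1(\Omega\cap B)$. Take $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{r/2}(a)$ and $r|\nabla\zeta|+r^2|\Delta\zeta|\le C$. We have
\[
\Delta(\zeta w)=\zeta\Delta w+2\operatorname{div}(w\nabla\zeta)-w\Delta\zeta.
\]
Hence Green's formula (mollify $w$ if it is not $C^2$) gives, for $x\in D_t\cap B_{r/4}(a)$,
\[
\big(w+\GG_t[\zeta\Delta w]-\PP_t[\zeta w]\big)(x)=\int_{D_t}w\,\big(2\nabla\zeta\cdot\nabla_zG_t(x,z)+G_t(x,z)\Delta\zeta\big)\,dz.
\]
On the support of $\nabla\zeta$ we have $|x-z|\ge r/4$. So, by \eqref{G}, the right side obeys the bound in \eqref{local}.

By \eqref{P}, $0\le\PP_t[\zeta w]\le C\rho_t^{1-N}\int_{\Sigma_t\cap B}w\,dS$. Along a sequence $t\downarrow0$ these functions therefore converge to a harmonic function $\PP[\tau]\ge0$, which is zero if $m=0$. At the same time $\GG_t[\zeta\Delta w]$ increases to $p:=\GG[\zeta\Delta w]$. This proves \eqref{local}. In particular $p\not\equiv\infty$, so $\int\rho\zeta\,\Delta w<\infty$.
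\end{proof}

\begin{definition}
A continuous function $v\ge0$ has \emph{infinite mass} at $y\in\bd$ if $\limsup_{t\to0}\int_{\Sigma_t\cap B_r(y)}v\,dS=\infty$ for every $r>0$.
\end{definition}

A function with generalized trace $(S,\mu)$ has infinite mass at each point of $S$. By Lemma \ref{l:local}, a positive solution $u$ has infinite mass at each point of $\mathcal S(u)$.

\section{\bf The similarity transformation and upper estimates}

If $u$ solves \eqref{eq} in $\Omega$ and $a>0$, then $T_au(x):=a^\alpha u(ax)$ solves it in $\Omega/a$, with the distance function of that domain. The same scaling gives the usual interior bound, as in \cite[Lemma 3.1]{BM}. It is also valid in a half-space.

\begin{lemma}\label{l:KO}
Assume \eqref{KO}. There is $A=A(N,\alpha,h)$ such that every non-negative solution of \eqref{eq} satisfies $u\le A\rho^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $R=\rho(x)/2$, so that $R\le\rho\le3R$ in $B_R(x)$. The function $v(z)=R^\alpha u(x+Rz)$ satisfies $\Delta v\ge3^{-2-\alpha}h(v)$ in $B_1(0)$. By the theorem of Keller and Osserman \cite{Ke,Os}, \eqref{KO} implies that the non-negative solutions of this inequality are uniformly bounded at the origin.
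\end{proof}

From now on $A$ denotes this constant.

\begin{proposition}\label{p:upper}
Let $F\subset\bd$ be closed and non-empty. Let $w$ be a continuous subharmonic function with $0\le w\le A\rho^{-\alpha}$ and with trace zero on $\bd\setminus F$. Then $w\le C\Phi_F$.
\end{proposition}

\begin{proof}
Lemma \ref{l:local}, with $a=x$ and $m=0$, gives
\begin{equation}\label{mean}
\frac{w(x)}{\rho(x)}\le\frac{C}{r^{N+1}}\int_{\Omega\cap B_r(x)}w\,dz,\qquad0<r<d_F(x).
\end{equation}
Fix $s>0$ and put $d=(d_F-s)_+$ and $M=\sup_\Omega d^{\alpha+1}w/\rho$. By the trace condition $w$ is integrable on $\{d_F>s/2\}$, so \eqref{mean} with $r=s/2$ shows that $M<\infty$. Since $w^{\alpha+1}\le A(w/\rho)^\alpha$, we have
\[
w\le(AM^\alpha)^{1/(\alpha+1)}d^{-\alpha}\quad\text{where }d>0.
\]
Insert this in \eqref{mean} with $r=d(x)/2$, noting that $d\ge r$ in $B_r(x)$. The result is $M\le C(AM^\alpha)^{1/(\alpha+1)}$, that is, $M\le C^{\alpha+1}A$. Now let $s\to0$.
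\end{proof}

\section{\bf Subcriticality}

Put $g(s)=h(s)/s$. This function is positive and nondecreasing on $(0,\infty)$, and $H(\rho,s)=\rho^{-2}g(\rho^\alpha s)s$.

\begin{proof}[\bf Proof of Theorem \ref{t:finite}]
In a small non-tangential cone with vertex $y$, $\rho(x)$ is comparable to $|x-y|$ and $P(x,y)$ to $|x-y|^{1-N}$. So \eqref{sub}, with $k$ large, gives $\int_0^1g(t^\gamma)\,dt/t<\infty$. This forces
\begin{equation}\label{dini}
\gamma>0\quad\text{and}\quad\int_0^1g(s)\,\frac{ds}s<\infty.
\end{equation}
Let $\|\nu\|\le k$ and $\psi=\PP[|\nu|]$. By \eqref{P} and \eqref{slice}, $\rho^\alpha\psi\le Ck\rho^\gamma$ and $\int_{\Sigma_t}\psi\,dS\le Ck$. Therefore, by \eqref{dini},
\begin{equation}\label{tail}
\int_{\{\rho<s\}}\big(\psi+\rho H(\rho,\psi)\big)dx\le Ck\int_0^s\Big(1+\frac{g(Ckt^\gamma)}t\Big)dt\to0\quad\text{as }s\to0.
\end{equation}
(In particular \eqref{sub} is equivalent to \eqref{dini}.)

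The functions $\psi$ and $-\psi$ are a supersolution and a subsolution. So for $t>0$ there is a classical solution $u^t$ of \eqref{eq} in $D_t$ with $u^t=\PP[\nu]$ on $\Sigma_t$ and $|u^t|\le\psi$. It satisfies $u^t+\GG_t[H(\rho,u^t)]=\PP[\nu]$. Along a sequence $t\downarrow0$ the $u^t$ converge locally uniformly. By \eqref{G}, \eqref{tail} and dominated convergence, the limit $u_\nu$ satisfies \eqref{weak}, and $|u_\nu|\le\psi$.

If $u,u'$ are weak solutions with data $\nu\le\nu'$, the subharmonic function $(u-u')_+$ lies below the potential $\GG[|H(\rho,u)-H(\rho,u')|]$. Hence it vanishes. This gives uniqueness and monotonicity.

Finally let $\nu_n\rightharpoonup\nu$. The norms $\|\nu_n\|$ are bounded, so every subsequence of $\{u_{\nu_n}\}$ has a further subsequence converging locally uniformly to some $u$. Since \eqref{tail} is uniform in $n$, along it $u_{\nu_n}\to u$ in $L^1(\Omega)$ and $H(\rho,u_{\nu_n})\to H(\rho,u)$ in $L^1(\Omega;\rho)$. Passing to the limit in \eqref{weak} we find $u=u_\nu$.
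\end{proof}

By \eqref{weak} and (b), $u_\nu$ has trace $\nu$. The next proof is not used in later sections.

\begin{proof}[\bf Proof of Theorem \ref{t:rem}]
As $\alpha+1\le N$, Section 3 gives $u\le C\Phi_y\le CP(\cdot,y)$. By the Riesz decomposition, $H(\rho,u)\in L^1(\Omega;\rho)$ and $u=\PP[\tau]-\GG[H(\rho,u)]$ for some $\tau\ge0$. If $u\not\equiv0$, then $\int_{\Sigma_t}u\,dS\to k:=\|\tau\|>0$.

By \eqref{slice} we can fix $K$ such that $\int_{\Sigma_t\cap B_{Kt}(y)}u\,dS\ge k/2$ for all small $t$. The domain of integration has area at most $C(Kt)^{N-1}$. So, for a small fixed $b>0$, the points where $u<bt^{1-N}$ contribute at most $k/4$. At the other points $t^\alpha u\ge bt^\gamma\ge b$. Hence
\[
\int_{\Sigma_t}\rho H(\rho,u)\,dS\ge\frac{k\,g(b)}{4t}
\]
for all small $t$, which contradicts $H(\rho,u)\in L^1(\Omega;\rho)$.
\end{proof}

\section{\bf Lower estimate of singular supersolutions}

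In the rest of the paper \eqref{KO}--\eqref{zero} are assumed. In this section $\Omega$ may also be a half-space.

\begin{proposition}\label{p:lower}
Let $v$ be continuous, with $0\le v\le A\rho^{-\alpha}$ and $\Delta v\le H(\rho,v)$ in $\Omega$. If $v$ has infinite mass at $y\in\bd$, then $v\ge c_0\Phi_y$ in $\Omega$. The constant $c_0>0$ is independent of $v$ and $y$.
\end{proposition}

\begin{proof}
Decrease $\ep$ in \eqref{zero} so that $\alpha\ep\le2$, and put $\beta=\gamma\ep/2\in(0,1)$. Since $h(s)\le Cs^{1+\ep}$ on $[0,A]$,
\[
\Delta v\le C\rho^{\alpha\ep-2}v^{1+\ep}\le C\rho_t^{\alpha\ep-2}v^{1+\ep}\quad\text{in }D_t.
\]
Fix $k,r>0$. There are arbitrarily small $t>0$ for which we can choose
\[
f\in C_c(\Sigma_t\cap B_r(y)),\qquad0\le f\le v,\qquad\int_{\Sigma_t}f\,dS=k.
\]
Put $\psi=\PP_t[f]$, so that $\psi\le Ck\rho_t^{1-N}$. By Kato's inequality,
\[
-\Delta(\psi-v)_+\le C\rho_t^{\alpha\ep-2}\psi^{1+\ep}\le Ck^\ep\rho_t^{2\beta-2}\psi\quad\text{in }D_t.
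\]
The function $(\psi-v)_+$ vanishes on $\Sigma_t$, and also at infinity in the case of a half-space. So the maximum principle yields
\begin{equation}\label{first}
v\ge\psi-Ck^\ep\,\GG_t[\rho_t^{2\beta-2}\psi]\quad\text{in }D_t.
\end{equation}

By \eqref{G}, \eqref{P} and $\rho_t(z)\le|z-\xi|$,
\[
G_t(x,z)\le\frac{C\rho_t(x)\rho_t(z)^{1-\beta}}{|x-z|^{N-\beta}},\qquad P_t(z,\xi)\le\frac{C\rho_t(z)^{1-\beta}}{|z-\xi|^{N-\beta}}.
\]
The powers of $\rho_t(z)$ now cancel:
\begin{align*}
\int_{D_t}G_t(x,z)\rho_t(z)^{2\beta-2}P_t(z,\xi)\,dz
&\le C\rho_t(x)\int_{\R^N}\frac{dz}{|x-z|^{N-\beta}|z-\xi|^{N-\beta}}\\
&\le C\rho_t(x)|x-\xi|^{2\beta-N}.
\end{align*}
The integral over $\R^N$ converges because $0<2\beta<N$, and the last step follows by scaling. Thus \eqref{first} and \eqref{P} give
\[
v(x)\ge\int_{\Sigma_t}\frac{\rho_t(x)}{|x-\xi|^N}\Big(c-C\big(k|x-\xi|^\gamma\big)^\ep\Big)f(\xi)\,dS(\xi).
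\]
As $r,t\to0$ the measures $f\,dS$ converge to $k\delta_y$. Hence
\[
v(x)\ge\frac{k\rho(x)}{|x-y|^N}\Big(c-C\big(k|x-y|^\gamma\big)^\ep\Big)\qquad\forall x\in\Omega,\ \forall k>0.
\]
Take $k=(c/2C)^{1/\ep}|x-y|^{-\gamma}$ and recall that $N+\gamma=\alpha+1$.
\end{proof}

\begin{proposition}\label{p:comp}
Let $u,v$ be non-negative solutions of \eqref{eq} and let $F\subset\bd$ be closed and non-empty. Suppose that $v$ has infinite mass at every point of $F$, and that $(u-v)_+\le K\Phi_F$ for some $K>0$. Then $u\le v$.
\end{proposition}

\begin{proof}
Put $w=(u-v)_+$ and $V=\rho^{-2}h'(\rho^\alpha v)$. By convexity,
\begin{equation}\label{convex}
H(\rho,s)\ge H(\rho,v)+V\,(s-v)\qquad\forall s\ge0.
\end{equation}
Taking $s=u$ and using Kato's inequality we get $\Delta w\ge Vw$.

Suppose that $w\not\equiv0$, and let $\Theta<\infty$ be the largest number such that $\Theta w\le v$. Proposition \ref{p:lower} gives $v\ge c_0\Phi_F\ge(c_0/K)w$, so $\Theta>0$. For $0<\theta<\Theta$ the function $v_\theta=v-\theta w$ satisfies
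\[
(1-\theta/\Theta)\,v\le v_\theta\le v\le A\rho^{-\alpha}.
\]
In particular it is non-negative and has infinite mass at every point of $F$. By \eqref{convex} with $s=v_\theta$,
\[
\Delta v_\theta\le H(\rho,v)-\theta Vw\le H(\rho,v_\theta).
\]
So Proposition \ref{p:lower} applies to $v_\theta$ and gives $v_\theta\ge c_0\Phi_F\ge(c_0/K)w$. Thus $\theta+c_0/K\le\Theta$ for every $\theta\in(0,\Theta)$, which is absurd.
\end{proof}

\section{\bf The very singular solution}

\begin{proof}[\bf Proof of Theorem \ref{t:vss}]
(i) By Lemma \ref{l:KO} and Proposition \ref{p:upper}, $u_{k\delta_y}\le C\Phi_y$. These functions therefore increase to a solution $U_y\le C\Phi_y$. It has infinite mass at $y$, because it dominates a function with trace $k\delta_y$ for every $k$. Proposition \ref{p:lower} now completes the proof of \eqref{esty}.

In a non-tangential cone at $y$, \eqref{esty} gives $\rho H(\rho,U_y)\ge c|x-y|^{-\alpha-1}$. Since $\alpha+1>N$, we have $y\in\mathcal S(U_y)$.

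Let $u$ be a positive solution with $y\in\mathcal S(u)$. Then $u$ has infinite mass at $y$ and $(U_y-u)_+\le C\Phi_y$, so $U_y\le u$ by Proposition \ref{p:comp}. If moreover $u$ vanishes on $\bd\setminus\{y\}$, then $u\le C\Phi_y$ by Proposition \ref{p:upper}, and Proposition \ref{p:comp} gives $u\le U_y$.

(ii) Choose coordinates in which $y=0$ and $\mathbf R_y$ is the identity. Let $\mathcal W$ be the set of non-negative solutions of \eqref{eq} in $\R^N_+=\{x_1>0\}$ that have infinite mass at $0$ and are bounded by a multiple of $x_1|x|^{-\alpha-1}$. By Proposition \ref{p:comp}, $\mathcal W$ has at most one element.

As $a\to0$, $\rho(ax)/a\to x_1$ locally uniformly in $\R^N_+$. By \eqref{esty} and interior estimates, every sequence $a\to0$ has a subsequence along which $T_aU_0$ converges locally uniformly to a solution $W$ in $\R^N_+$ with
\[
c\,x_1|x|^{-\alpha-1}\le W\le C\,x_1|x|^{-\alpha-1}.
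\]
The integral of $W$ over $\{x_1=t,\ |x|<2t\}$ is at least $ct^{-\gamma}$. Hence $\mathcal W=\{W\}$, and $T_aU_0\to W$ as $a\to0$. Since $\mathcal W$ is invariant under each $T_a$, we have $W=|x|^{-\alpha}\omega(x/|x|)$. For functions of this form \eqref{eq} is equivalent to the equation in \eqref{sphere}.

Let $\tilde\omega$ be any positive solution of \eqref{sphere}. The solution $\tilde W=|x|^{-\alpha}\tilde\omega(x/|x|)$ has infinite mass at $0$, by homogeneity and $\gamma>0$. It is subharmonic and vanishes continuously on $\partial\R^N_+\setminus\{0\}$. In a half-ball of radius $1/2$ centered on $\partial S^{N-1}_+$, it lies below the harmonic function with the same boundary values. By odd reflection that function is $O(x_1)$ near the center. So $\tilde\omega/\sigma_1$ is bounded, $\tilde W\in\mathcal W$, and $\tilde\omega=\omega$.
\end{proof}

\section{\bf The generalized boundary value problem}

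\begin{proof}[\bf Proof of Theorem \ref{t:main}]
Let $\nu=(S,\mu)$.

\smallskip
\noindent\textit{Existence.} If $S=\emptyset$, then $\mu$ is finite and we take $u_\mu$. Otherwise let $\kappa\ge0$ be a finite measure whose support is $S$, and put
\[
F_j=\bd\cap\{d_S\le1/j\},\qquad\nu_j=j\kappa+\mathbf 1_{\bd\setminus F_j}\,\mu,\qquad u_j=u_{\nu_j}.
\]
By Theorem \ref{t:finite} and Lemma \ref{l:KO}, the $u_j$ increase to a solution $u$. For $i>j$ the function $u_i-u_j$ is subharmonic, lies between $0$ and $A\rho^{-\alpha}$, and has trace zero on $\bd\setminus F_j$. Applying Proposition \ref{p:upper} and letting $i\to\infty$ we get
\[
0\le u-u_j\le C\Phi_{F_j}.
\]
Thus $u$ has trace $\mu$ on each $\bd\setminus F_j$, and hence on $\bd\setminus S$. If an open set $O$ meets $S$, then $\kappa(O)>0$ and
\[
\liminf_{n\to\infty}\int_{\partial\Omega_n\cap O}u\,dS\ge\liminf_{n\to\infty}\int_{\partial\Omega_n\cap O}u_j\,dS\ge j\kappa(O)\qquad\forall j.
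\]
So $u$ has generalized trace $\nu$. In either case the solution is positive when $\nu\ne0$, by the strong maximum principle.

\smallskip
\noindent\textit{Uniqueness.} Let $u,v$ be non-negative solutions with generalized trace $\nu$, and put $w=(u-v)_+$. By Lemma \ref{l:local}, each point of $\bd\setminus S$ is the center of a ball $B$, disjoint from $S$, such that
\[
u=\PP[\tau]-p+O(\rho),\qquad v=\PP[\tau']-p'+O(\rho)\qquad\text{in }\Omega\cap B,
\]
where $p,p'$ are potentials. Taking traces we find $\tau=\mu=\tau'$ on $\bd\cap B$. Since
\[
0\le w\le\PP[|\tau-\tau'|]+p'+O(\rho)\quad\text{in }\Omega\cap B,
\]
the subharmonic function $w$ has trace zero on $\bd\cap B$, and therefore on $\bd\setminus S$.

If $S=\emptyset$, then $w\le\PP_t[w]\le C\rho_t^{1-N}\int_{\Sigma_t}w\,dS\to0$ as $t\to0$. If $S\ne\emptyset$, then $w\le C\Phi_S$ by Proposition \ref{p:upper}, and Proposition \ref{p:comp} applies. In both cases $u\le v$. By symmetry $u=v$.

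\smallskip
\noindent\textit{The estimate.} The upper bound in \eqref{estF} is Proposition \ref{p:upper}. The lower bound at $x$ is Proposition \ref{p:lower}, with $y$ a point of $F$ nearest to $x$.
\end{proof}

\end{document}
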